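\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Classification of factorial generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the Noetherian unique factorisation rings among the generalized Weyl algebras of degree one over an arbitrary Noetherian domain. The answer is made explicit when the base is a polynomial algebra in two variables, and it yields the classification of factorial generalized down-up algebras over every field.
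\end{abstract}

\noindent {\it Keywords:} generalized Weyl algebra; generalized down-up algebra; Noetherian unique factorisation ring; disjoint divisors.

\medskip
\noindent {\it 2020 Mathematics Subject Classification:} 16U30; 16S36; 14R10.

\section*{Introduction}

Cassidy and Shelton~\cite{CS} defined generalized down-up algebras as an extension of the down-up algebras of Benkart and Roby~\cite{BR}. Given a field $\K$, scalars $r,s,\gamma\in\K$ and a polynomial $f\in\K[h]$, the algebra $L=L(f,r,s,\gamma)$ has generators $d,u,h$ and relations
$$
dh=(rh-\gamma)d,\qquad hu=u(rh-\gamma),\qquad du=sud-f(h).
$$
It is a Noetherian domain when $rs\neq0$. The polynomial $f$ is called \emph{conformal} if $f(h)=sg(h)-g(rh-\gamma)$ for some $g\in\K[h]$.

These algebras belong to a much larger family, due to Bavula~\cite{Bav}. Let $D$ be a ring, $\sigma$ an automorphism of $D$ and $a$ a central element. The \emph{generalized Weyl algebra} $D(\sigma,a)$ is generated over $D$ by $x$ and $y$, with
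$$
xc=\sigma(c)x,\qquad yc=\sigma^{-1}(c)y\quad(c\in D),\qquad yx=a,\qquad xy=\sigma(a).
$$
One recovers $L$ by taking $D=\K[h,t]$, $\sigma(h)=rh-\gamma$, $\sigma(t)=st-f(h)$ and $a=t$.

Following Chatters and Jordan~\cite{C,CJ}, we call a Noetherian domain a \emph{Noetherian UFR} if each nonzero prime ideal contains a nonzero prime ideal generated by a normal element. It is a \emph{Noetherian UFD} if, in addition, its height one primes are completely prime. Skew polynomial rings of automorphism type and of derivation type were treated in~\cite{CJ}, and CGL extensions in~\cite{LLR}. Jordan~\cite{J93,J00} found the height one primes of ambiskew polynomial rings in the conformal case, over a $\sigma$-simple commutative base; see also~\cite{FJ}. Building on his work, Launois and Lopes~\cite{LL} classified the generalized down-up algebras which are Noetherian UFRs or UFDs, when $\K$ is algebraically closed of characteristic $0$. Our first result removes both hypotheses on $\K$.

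\begin{thmA}
Let $\K$ be any field and $L=L(f,r,s,\gamma)$, with $rs\neq0$. Then $L$ fails to be a Noetherian UFR precisely when $f\neq0$ and one of the following holds:
\begin{enumerate}
\item $\langle r,s\rangle\cong\Z^2$, and $f$ has a root in $\Kb$ other than $\gamma/(r-1)$;
\item $\chr\K=0$, $r$ is not a root of unity, $f$ is not conformal, and $f$ has a root in $\Kb$ other than $\gamma/(r-1)$;
\item $\chr\K=0$, $r=1$, $\gamma\neq0$, $s$ is not a root of unity, and $f\notin\K$.
\end{enumerate}
Moreover, $L$ is a Noetherian UFD if and only if it is a Noetherian UFR, $\langle r,s\rangle$ is torsionfree and, in case $\chr\K>0$, $f$ is conformal and either $r\neq1$ or $\gamma=0$.
\end{thmA}

Thus two of the three exceptional families of~\cite{LL} disappear in positive characteristic, where torsion is no longer the only obstruction to being a UFD.

Theorem~A comes from a criterion valid over any Noetherian domain $D$, commutative or not. A \emph{principal $\sigma$-prime} is a nonzero $\sigma$-prime ideal of $D$ generated by a normal element. We call $D$ \emph{$\sigma$-factorial} if every nonzero $\sigma$-prime ideal contains a principal one.

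\begin{thmB}
Let $D$ be a Noetherian domain, $\sigma$ an automorphism of $D$ and $a\neq0$ a central element. Then $D(\sigma,a)$ is a Noetherian UFR if and only if $D$ is $\sigma$-factorial and one of the following holds:
\begin{enumerate}
\item $aD$ is a $\sigma^k$-prime ideal, for some $k\geq1$;
\item $a$ is regular modulo every principal $\sigma$-prime and, for every $n\geq1$, the ideal $aD+\sigma^n(a)D$ contains a nonzero $\sigma$-stable ideal.
\end{enumerate}
\end{thmB}

For commutative $D$, the Noetherian UFDs among these rings are identified in Proposition~\ref{P:UFD}. When $D$ is affine, condition (b) turns out to be very restrictive: the hypersurface $a=0$ must lie in fibres of a $\sigma$-equivariant map to a curve over the field of invariants.

\begin{thmC}
Let $D$ be a finitely generated commutative domain over a field $\K$, let $\sigma$ be a $\K$-automorphism, and let $F$ be the fixed field of $\sigma$ in the field of fractions of $D$. Assume that $D$ is $\sigma$-factorial and that $a\neq0$ is not a unit. Then condition {\rm(b)} of Theorem~B is equivalent to the conjunction of:
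\begin{enumerate}
\item[\rm(b1)] no height one prime contains both $a$ and $\sigma^n(a)$, for any $n\geq1$;
\item[\rm(b2)] for some integers $m_1,\ldots,m_l$, the element $b=a\,\sigma(a)^{m_1}\cdots\sigma^l(a)^{m_l}$ and its image $\sigma(b)$ are algebraically dependent over $F$.
\end{enumerate}
\end{thmC}

Behind this is Theorem~\ref{T:rigid}, on hypersurfaces of an affine variety which are disjoint from all their translates under an automorphism. Bell and Rogalski~\cite{BeR} call these \emph{lonely}, and they determined them for translations with dense orbits on $\mathbb{G}_m^e$ and $\mathbb{G}_a\times\mathbb{G}_m^{e}$. On a normal proper variety, an infinite family of disjoint prime divisors always lies in fibres of a map to a curve, by work of Totaro, Pereira and Bogomolov--Pirutka--Silberstein; see~\cite{BPS}, and~\cite{LeL} for an application to automorphisms. That statement is false for the affine plane~\cite{BPS}. We prove a version of it for the translates of a principal divisor under any automorphism of an affine variety, by reduction to a finite field.

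The case $a=1$ of Theorem~B says that $D$ is $\sigma$-factorial exactly when $D[x^{\pm1};\sigma]$ is a Noetherian UFR. We do not classify such pairs $(D,\sigma)$ in general. We do so for the plane, and so obtain a complete answer for every $\sigma$ and every $a$. Recall that $\sigma$ is \emph{locally finite} if each $\sigma$-orbit spans a finite-dimensional space.

\begin{thmD}
Let $\K$ be any field, $\sigma$ any $\K$-automorphism of $D=\K[h,t]$, and $0\neq a\in D$. Then $D(\sigma,a)$ is a Noetherian UFR if and only if $\sigma$ is locally finite and one of the following holds:
\begin{enumerate}
\item $aD$ is a $\sigma^k$-prime ideal, for some $k\geq1$;
\item $a$ is coprime to $\sigma^n(a)$ for all $n\geq1$, and either $\sigma$ fixes a nonconstant rational function, or $a=\Phi(p,q)$ for a binary form $\Phi$ and polynomials $p,q$ spanning a $\sigma$-stable subspace.
\end{enumerate}
It is a Noetherian UFD if and only if, in addition, the eigenvalues of $\sigma$ on $\Kb[h,t]$ generate a torsionfree group and, in case $\chr\K>0$, $\sigma$ is diagonalisable over $\Kb$.
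\end{thmD}

\section{Generalized Weyl algebras and factoriality}

Throughout, $\K$ is an arbitrary field with algebraic closure $\Kb$, and Noetherian means left and right Noetherian. A \emph{prime element} of a ring is a nonzero normal element which generates a prime ideal; this ideal need not be completely prime. A normal element outside a prime ideal is regular modulo that ideal. We use the Principal Ideal Theorem~\cite[4.1.11]{MR}: in a Noetherian ring, a prime minimal over a normal element has height at most one.

\subsection{Graded unique factorisation}

For algebras with a rational torus action, a version of the sufficiency part of the next lemma is due to Launois, Lenagan and Rigal (\cite{LLR}, \cite[Thm.\ 2.4]{GY}), who assume the homogeneous prime elements to be completely prime. We need it without that assumption, and we follow their localisation strategy.

\begin{lemma}\label{L:graded}
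A $\Z$-graded Noetherian domain $A$ is a Noetherian UFR if and only if every nonzero homogeneous prime ideal contains a homogeneous prime element. In that case every nonzero homogeneous ideal contains a product of homogeneous prime elements.
\end{lemma}

\begin{proof}
The last statement follows from the first, because an ideal contains a product of primes minimal over it, and these are homogeneous if the ideal is.

Let $A$ be a Noetherian UFR and $P\neq0$ a homogeneous prime. Then $P$ contains a nonzero normal element, and the top homogeneous component $w\in P$ of that element is again normal, as $A$ is a domain. A prime $P'\subseteq P$ minimal over $wA$ has height one, so $P'=pA$ for a prime element $p$. Being a factor of $w$, the element $p$ is homogeneous.

Conversely, let $M$ be the Ore set of products of homogeneous prime elements. Every nonzero homogeneous ideal meets $M$, so the graded ring $B=AM^{-1}$ has no nonzero proper homogeneous ideals. A prime of $A$ which meets $M$ contains a prime element. Let $P\neq0$ be a prime disjoint from $M$, so that $PB$ is an ideal of $B$ and $PB\cap A=P$. We show that $P$ is generated by a normal element.

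Define the length of a nonzero element of $B$ as the difference between its top and bottom degrees, and let $n$ be the least length occurring in $PB$. The top components of the elements of $PB$ of length $n$, together with $0$, are the homogeneous elements of a nonzero homogeneous ideal. So some $z\in PB$ of length $n$ has top component $1$. For homogeneous $v$, the element $vz-zv\in PB$ is too short to be nonzero. Hence $z$ is central, and division by $z$ gives $PB=zB$.

Choose $c\in M$ with $zc\in A$. Then $zc$ is normal in $A$ and generates $PB$ as a right ideal. Among the normal elements $w$ of $A$ with $wB=PB$, take one with $wA$ maximal. If $w=pw'$ for a homogeneous prime element $p$, then $w'$ is normal, $w'B=PB$ and $w'A\supsetneq wA$. So $w\notin pA$ for all such $p$. It follows that $vp\in wA$ implies $v\in wA$: if $vp=wv'$, then $v'\in Ap$, and we may cancel $p$. Each $v\in P$ satisfies $vc\in wA$ for some $c\in M$, whence $P=wA$.
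\end{proof}

\subsection{Some prime ideals of $D(\sigma,a)$}

Let $D,\sigma,a$ be as in Theorem~B, and write $A=D(\sigma,a)$ and $a_i=\sigma^i(a)$. By~\cite{Bav}, $A$ is a Noetherian domain, $\Z$-graded with $A_n=Dx^n$ and $A_{-n}=Dy^n$ for $n\geq0$. It embeds in $T=D[x^{\pm1};\sigma]$ via $y=ax^{-1}$. For $n\geq1$,
\begin{equation}\label{E:rel}
y^n=a_0a_{-1}\cdots a_{1-n}x^{-n},\quad x^ny^n=a_1\cdots a_n,\quad yx^n=a_0x^{n-1},\quad x^ny=a_nx^{n-1}.
\end{equation}
Exchanging $x$ and $y$ identifies $A$ with $D(\sigma^{-1},a_1)$. This is what we mean by \emph{symmetry}.

A \emph{$\sigma$-ideal} of $D$ is an ideal $I$ with $\sigma(I)=I$. A proper $\sigma$-ideal is \emph{$\sigma$-prime} if, whenever it contains a product of two $\sigma$-ideals, it contains one of them. Since $D$ is Noetherian, the $\sigma$-primes are the intersections of finite $\sigma$-orbits of prime ideals~\cite{GM}. The members of the orbit are the primes minimal over the intersection, and a central element is regular modulo the intersection if and only if it lies in none of them.

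Let $S$ be the set of nonzero normal elements $c\in D$ with $\sigma(c)D=cD$. These are also normal in $A$. A nonzero $\sigma$-ideal contains a product of nonzero $\sigma$-primes. So, if $D$ is $\sigma$-factorial, it contains a product of generators of principal $\sigma$-primes, and in particular it meets $S$.

\begin{lemma}\label{L:primes}~
\begin{enumerate}
\item If one principal $\sigma$-prime contains another, they are equal.
\item If $I$ is $\sigma$-prime, then $I^+:=A\cap IT$ is a homogeneous prime of $A$, with $I^+\cap D=I$. It is completely prime if and only if $I$ is.
\item If $P$ is a prime of $A$ and $P\cap D$ is a $\sigma$-ideal, then $P\cap D$ is $\sigma$-prime.
\item An element $p\in S$ is a prime element of $A$ if and only if $pD$ is $\sigma$-prime and $a$ is regular modulo $pD$. In that case $pA=(pD)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $cD\subseteq pD$ and write $c=pc'$, so that $c'\in S$. As $cD$ is $\sigma$-prime, it contains $p$ or $c'$. The latter would make $p$ a unit.

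(b) The graded ring $A/I^+$ lies between $(D/I)[x;\sigma]$ and $(D/I)[x^{\pm1};\sigma]$, which gives the last assertion. Let $cx^i$ and $c'x^j$ be nonzero homogeneous elements of it. Choose primes $\p,\p'$ minimal over $I$ with $c\notin\p$ and $c'\notin\p'$, and $n\geq0$ with $\sigma^{i+n}(\p')=\p$. Then $cx^i\,Dx^n\,c'x^j\neq0$ in $A/I^+$. Hence $A/I^+$ is prime.

(c) This holds because $IA=AI$ for every $\sigma$-ideal $I$.

(d) If $a$ is regular modulo the $\sigma$-prime $pD$, so is every $a_i$, and~\eqref{E:rel} gives $pA=(pD)^+$. Conversely, let $pA$ be prime. Then $pD$ is $\sigma$-prime, by (c). Suppose that $a$ lies in one of its $n$ minimal primes. Then $y^nx^n=a_0\cdots a_{1-n}\in pD$, so $y^nAx^n\subseteq pA$. This is impossible, as $x^n,y^n\notin pA$.
\end{proof}

\begin{lemma}\label{L:normal}
An ideal of $A$ generated by a homogeneous prime element is generated by an element of $S$, by a power of $x$, or by a power of $y$. If $k\geq1$, then $x^k$ is normal if and only if $a_kD=aD$, and likewise for $y^k$.
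\end{lemma}

\begin{proof}
By symmetry, let the prime element be $w=cx^k$, with $k\geq0$. Comparing $wA$ and $Aw$ in degrees $k$ and $k+1$ gives $cD=Dc=D\sigma(c)$, so $c\in S$. Hence $x^k$ is normal too. As $(cA)(x^kA)$ is prime, $c$ or $x^k$ is a unit. The last statement follows from the last two identities in~\eqref{E:rel}, and symmetry.
\end{proof}

\section{The case $D$ an arbitrary Noetherian domain}

We first interpret condition (a) of Theorem~B.

\begin{lemma}\label{L:periodic}
The following are equivalent:
\begin{enumerate}
\item $aD$ is $\sigma^k$-prime for some $k\geq1$;
\item for some $k\geq1$, we have $a_kD=aD$, and $N=a_1\cdots a_k$ generates a $\sigma$-prime ideal;
\item some power of $x$ or of $y$ is a prime element of $A$.
\end{enumerate}
With $k$ as in {\rm(b)}, both $x^k$ and $y^k$ are prime elements, and $y^kA=(ND)^+$.
\end{lemma}

\begin{proof}
Assume (a), so $aD$ is the intersection of the $\sigma^k$-orbit of a prime whose $\sigma$-orbit $O$ is finite. Replacing $k$ by $\gcd(k,|O|)$, we may assume that $k$ divides $|O|$. Then $a_1D,\ldots,a_kD$ are the intersections of the $k$ distinct $\sigma^k$-orbits in $O$. Each of $a_1,\ldots,a_k$ is therefore regular modulo each of the others, so $ND=\bigcap_i a_iD=\bigcap O$. This gives (b).

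Assume (b), let $O$ be the orbit of primes minimal over $ND$, and write $N=a_iN_i$ for $1\leq i\leq k$. Then $a_iD=\{c\mid cN_i\in ND\}$ is the intersection of the members of $O$ not containing $N_i$. As the members of $O$ are incomparable, each contains exactly one of $a_1,\ldots,a_k$. So the sets $O_i=\{\p\in O\mid a_i\in\p\}$, for $i\in\Z/k\Z$, partition $O$, with $\sigma(O_i)=O_{i+1}$ and $a_iD=\bigcap O_i$. Thus $O_0$ is a single $\sigma^k$-orbit, and (a) holds.

Still assuming (b), note that $ND=a_0\cdots a_{1-k}D$. By~\eqref{E:rel}, the ideals $y^kA$ and $(ND)^+$ have the same homogeneous components. These are $NDx^n$ in degree $n\geq0$; $a_{-n}\cdots a_{1-k}Dy^n$ in degree $-n$, for $0<n<k$; and $Dy^n$ in degree $-n$, for $n\geq k$. So $y^k$ is a prime element, and so is $x^k$, by symmetry.

Finally, if $x^k$ is a prime element, then $a_kD=aD$ by Lemma~\ref{L:normal}. The $\sigma$-ideal $x^kA\cap D=ND$ is $\sigma$-prime, by Lemma~\ref{L:primes}(c). The same applies to $y^k$.
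\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $A$ is a Noetherian UFR, and let $I\neq0$ be $\sigma$-prime. By Lemmas~\ref{L:graded} and~\ref{L:normal}, $I^+$ contains a prime element which lies in $S$ or equals $x^k$ or $y^k$. In the first case this element generates a principal $\sigma$-prime inside $I$. In the second case $N=x^ky^k$ does, by the proof of Lemma~\ref{L:periodic}. So $D$ is $\sigma$-factorial.

Assume that (a) fails. By Lemma~\ref{L:periodic}, only the first case occurs. Taking $I$ principal, we see from Lemma~\ref{L:primes}(a) and (d) that $a$ is regular modulo $I$. Also, by Lemma~\ref{L:graded}, the ideal $Ax^nA$ meets $S$, for every $n\geq1$. Its component of degree $0$ is $\sum_iA_{-i}x^nA_{i-n}$. A summand with $i\geq1$ lies in $A_{-i}A_i\subseteq a_0D$, and one with $i\leq0$ lies in $A_{n-i}A_{i-n}\subseteq a_nD$. So $aD+a_nD$ meets $S$, and (b) holds.

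Conversely, let $D$ be $\sigma$-factorial and assume (a) or (b). Every principal $\sigma$-prime $pD$ is then generated by a product of homogeneous prime elements of $A$. If $a$ is regular modulo $pD$, this is Lemma~\ref{L:primes}(d). Otherwise (a) holds, and we take $k$ and $N$ as in Lemma~\ref{L:periodic}(b). The $\sigma$-ideal $ND$ lies in a prime minimal over $pD$, hence in $pD$. So $pD=ND$ is generated by $x^ky^k$.

Suppose that a nonzero homogeneous prime $P$ contains no homogeneous prime element. By the previous paragraph, every nonzero $\sigma$-ideal of $D$ contains an element which is regular modulo $P$. The set
$$
I=\{c\in D\mid cx^n\in P\text{ for some }n\geq0\}
$$
is a nonzero ideal with $\sigma(I)\subseteq I$, so it is a $\sigma$-ideal. Hence $x^n\in P$ for some $n\geq1$, which we take minimal. In case (a), this is impossible because $x^k$ is regular modulo $P$. In case (b), we argue as in the simplicity criterion for generalized Weyl algebras~\cite{Bav96}. By~\eqref{E:rel}, $(aD+a_nD)x^{n-1}\subseteq P$, and so $x^{n-1}\in P$, a contradiction. Lemma~\ref{L:graded} now shows that $A$ is a Noetherian UFR.
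\end{proof}

\begin{proposition}\label{P:UFD}
Let $D$ be commutative. Then $A$ is a Noetherian UFD if and only if it is a Noetherian UFR, every principal $\sigma$-prime of $D$ is prime, and $\sigma$ is trivial or has infinite order.
\end{proposition}

\begin{proof}
Let $A$ be a Noetherian UFR. By Lemma~\ref{L:graded}, the height one primes which meet $D$ nontrivially are those generated by homogeneous prime elements. By the preceding proof, they are, up to symmetry, exactly the ideals $I^+$ with $I$ a principal $\sigma$-prime. Lemma~\ref{L:primes}(b) says when these are completely prime.

The other height one primes correspond to the nonzero primes of the localisation $Q[x^{\pm1};\sigma]$, where $Q$ is the field of fractions of $D$. This ring is simple if $\sigma$ has infinite order, and commutative if $\sigma$ is trivial. If $\sigma$ has order $n>1$, its factor by $x^n-1$ is the ring of $n\times n$ matrices over the fixed field of $\sigma$. This gives a height one prime which is not completely prime.
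\end{proof}

\section{The case $D$ commutative and affine}

\subsection{Hypersurfaces with disjoint translates}

The aim of this subsection is the following result, which involves no factoriality assumption.

\begin{theorem}\label{T:rigid}
Let $B$ be a finitely generated commutative domain over a field $F$, and $\sigma$ an $F$-automorphism of $B$. Let $a\neq0$ be a nonunit such that $aB+\sigma^n(a)B=B$ for all $n\geq1$. Then there is an element $b=a\,\sigma(a)^{m_1}\cdots\sigma^l(a)^{m_l}$, with $m_i\in\Z$, such that $b$ and $\sigma(b)$ are algebraically dependent over $F$.
\end{theorem}

We use the standard technique of spreading out~\cite[\S\S6.9, 8, 9]{EGA}. Let $\Omega$ be an algebraically closed field. Finitely many irreducible affine varieties over $\Omega$, together with finitely many functions, morphisms and identities between them, have a \emph{model} over a finitely generated subring $R\subseteq\Omega$. After enlarging $R$, the coordinate ring of each model is a free $R$-module, and its geometric fibres are integral, all of the same dimension. We always assume this. Given a maximal ideal $\m$ of $R$, we let $\kappa$ be an algebraic closure of the finite field $R/\m$, and use a bar for reduction to $\kappa$.

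\begin{lemma}\label{L:units}
Let $W$ be an irreducible affine variety over $\Omega$. The group $\OO(W)^*/\Omega^*$ is free abelian of finite rank. Moreover, $W$ has a model $\mathcal W$ with the following property, which persists when $R$ is enlarged. If $\phi,\psi\in\OO(\mathcal W)$ are units on $W$ whose reductions at some $\m$ are nonzero and proportional, then $\phi/\psi$ is constant on $W$.
\end{lemma}

\begin{proof}
Embed the normalisation $W'$ of $W$ as a dense open subset of a normal projective variety, and let $Z_i$ be the finitely many prime divisors outside $W'$. A unit on $W$ of order zero along every $Z_i$ is constant. This gives the first statement, which is classical. It also shows that, for a basis $(\epsilon_j)$ of the units modulo constants, the matrix of orders $v_{ij}=\operatorname{ord}_{Z_i}\epsilon_j$ has linearly independent columns.

For each $i$, choose an affine open set $U_i$ meeting $Z_i$, with $U_i\setminus Z_i\subseteq W'$, on which the ideal of $Z_i$ is generated by a function $t_i$. Then $\epsilon_j=t_i^{v_{ij}}\eta_{ij}$, where $\eta_{ij}$ is a unit on $U_i$. Take a model of $W$, the varieties $U_i$ and $U_i\cap Z_i$, the maps $U_i\setminus Z_i\to W$, the functions $t_i,\epsilon_j^{\pm1},\eta_{ij}^{\pm1}$, and these identities. Then $\bar t_i$ is a nonzero nonunit on $\overline U_i$. If a monomial $\bar\epsilon=\prod\bar\epsilon_j^{\,n_j}$ is constant on $\overline W$, it follows that $\sum_jv_{ij}n_j=0$ for all $i$. So all the $n_j$ vanish.

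Now write $\phi=\lambda\epsilon\psi$, where $\lambda\in\Omega^*$ and $\epsilon$ is a monomial in the $\epsilon_j$. The coordinate vectors of $\phi$ and $\epsilon\psi$ in an $R$-basis of $\OO(\mathcal W)$ have vanishing $2\times2$ minors. Hence the nonzero functions $\bar\phi$ and $\bar\epsilon\bar\psi$ are proportional. So $\bar\epsilon$ is constant, and $\epsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Let $\Omega$ be an algebraic closure of $F$, and let $X$ be an irreducible component of $\Spec(B\otimes_F\Omega)$, with its reduced structure. Put $e=\dim X$. Choose $m\geq3$ such that $\tau=\sigma^m$ preserves $X$. The ring $\OO(X)$ is an integral extension of $B$. So the $a_i=\sigma^i(a)$ are nonzero, pairwise comaximal nonunits of $\OO(X)$, and $\tau(a_i)=a_{i+m}$. We use the same letter for an automorphism of a coordinate ring and the corresponding automorphism of the variety.

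Let $W$ be an irreducible component of the zero set $V(a_2)$. Choose a model $\mathcal X$ over $R$ of $X$, $\tau^{\pm1}$, $a_0,a_1$ and $W\subseteq X$, such that $a_0a_1$ is a unit on $\mathcal W$ and Lemma~\ref{L:units} applies to $\mathcal W$. Fix a maximal ideal of $R$, and set
$$
U=\overline X\setminus V(\bar a_0\bar a_1),\qquad\text{so that}\qquad \emptyset\neq\overline W\subseteq U.
$$

\medskip
\textit{Claim:} Some positive power $\rho$ of $\tau$ preserves $U$.
\medskip

Let $c\in\{a_0,a_1\}$ and $n\geq1$, and let $Y$ be an irreducible component of $V(c,\tau^n(c))\subseteq\mathcal X$. By Krull's theorem, $Y$ has codimension at most $2$. Since $c$ and $\tau^n(c)$ are comaximal on $X$, the closure $Y'$ of the image of $Y$ has codimension at least $1$ in $\Spec R$. By the dimension formula, the generic fibre of $Y\to Y'$ has dimension at least $e+1-2=e-1$. The same bound holds for every component of every fibre, by Chevalley's theorem~\cite[13.1.1]{EGA}. Consequently, each irreducible component of $V(\bar c,\tau^n(\bar c))\subseteq\overline X$ is an irreducible component of $V(\bar c)$.

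Let $Z$ be a component of $V(\bar c)$, and pick a point $P\in Z(\kappa)$ lying on no other component. Both $P$ and the reduction of $\tau$ are defined over a finite field, so $\tau^n(P)=P$ for some $n\geq1$. Then $P\in V(\bar c,\tau^n(\bar c))$, and the component of this set through $P$ must be $Z$. Thus $\tau^n(Z)$ is a component of $V(\bar c)$ through $P$, that is, $\tau^n(Z)=Z$. There are only finitely many $Z$, so the claim follows.

By Lemma~\ref{L:units}, $\OO(U)^*/\kappa^*$ is free abelian of finite rank. The characteristic polynomial of $\rho$ on this group has constant term $\pm1$. So there are finitely many integers $n_0=1,n_1,n_2,\ldots$ such that $\prod_j\rho^j(v)^{n_j}\in\kappa^*$ for every unit $v$ on $U$. Define
$$
b=\prod_j\rho^j(a_0)^{n_j},\qquad\text{so that}\qquad\sigma(b)=\prod_j\rho^j(a_1)^{n_j}.
$$
Then $b$ has the required form. For $i\in\Z$, write $\rho^i(b)=\phi/\psi$, where $\phi$ and $\psi$ are products of functions $\rho^j(a_0)$. These functions are units on $W$, because they are among the $a_n$ with $n\not\equiv2\pmod m$. Their reductions are units on $U$, and $\bar\phi/\bar\psi$ is constant there. By Lemma~\ref{L:units}, $\rho^i(b)$ is constant on $W$. The same argument applies to $\rho^i(\sigma(b))$.

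Therefore $b$ and $\sigma(b)$ are both defined and constant on each of the prime divisors $\rho^i(W)$. These divisors are pairwise disjoint, since $\rho^i(W)\subseteq V(\rho^{-i}(a_2))$. If $b$ and $\sigma(b)$ were algebraically independent over $\Omega$, they would define a dominant rational map to $\mathbb A^2$. Its fibres would have dimension $e-2$ on a dense open subset of $X$, so it could contract only finitely many prime divisors to points. Hence $b$ and $\sigma(b)$ are algebraically dependent over $\Omega$, and thus over $F$.
\end{proof}

\subsection{Passing to the field of invariants}

Let $D$, $\sigma$ and $F$ be as in Theorem~C, with field of fractions $Q$, and put $B=DS^{-1}$. As every nonzero $\sigma$-ideal of $D$ meets $S$, the ring $B$ has no nonzero proper $\sigma$-ideals. The next lemma is a form of the known finiteness of invariant hypersurfaces; compare~\cite{BRS}.

\begin{lemma}\label{L:fg}
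The ring $B$ contains $F$ and is a finitely generated $F$-algebra.
\end{lemma}

\begin{proof}
The algebraic closure $\K'$ of $\K$ in $D$ is finite over $\K$, so some $\tau=\sigma^m$, with $m\geq1$, is trivial on it. The fixed field $F'$ of $\tau$ in $Q$ is finite over $F$. For $w\in F'$, the elements $c\in D$ with $c\,\sigma^i(w)\in D$ for all $i$ form a nonzero $\sigma$-ideal. Hence $F'\subseteq B$.

Let $\Lambda\subseteq\K'^*$ be the group of eigenvalues of $\tau$ on $Q$. The field generated over $F'$ by the corresponding eigenvectors is finitely generated, being a subfield of $Q$. So it is generated by eigenvectors whose eigenvalues lie in a finitely generated subgroup $\Lambda_0$. Any eigenvector is then a quotient of two sums of eigenvectors with eigenvalues in $\Lambda_0$. As eigenvectors with distinct eigenvalues are linearly independent over $F'$, it follows that $\Lambda=\Lambda_0$.

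Let $H\subseteq Q^*$ be the group generated by $S$. The map $c\mapsto\tau(c)/c$ sends $H$ into $D^*$ and has kernel $H\cap F'$. Its image meets $\K'^*$ in a subgroup of $\Lambda$. Also, $D^*/\K'^*$ is finitely generated, by Lemma~\ref{L:units} applied to a component of $\Spec(D\otimes\Kb)$. Hence $H/(H\cap F')$ is finitely generated, and $B=D[H]$ is a finitely generated $F'$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem C]
For a height one prime of $D$, the following are equivalent: it meets $S$; it has a finite $\sigma$-orbit; it is minimal over a principal $\sigma$-prime. So (b) says that no height one prime containing $a$ meets $S$, and that $aB+a_nB=B$ for all $n\geq1$. This implies (b1), and it implies that $a$ is not a unit of $B$. Then (b2) follows from Lemma~\ref{L:fg} and Theorem~\ref{T:rigid}.

Assume (b1) and (b2). By (b1), no height one prime containing $a$ has a finite orbit, so none meets $S$. If $\p$ is a height one prime of $B$ containing $a_n$, then (b1) shows that $\sigma^n(b)\in\p B_\p$, while $\sigma^i(b)$ is a unit of $B_\p$ for $i>n$. In particular, $b$ is transcendental over $F$. By (b2), the $\sigma$-stable field $E=F(\sigma^i(b)\mid i\in\Z)\subseteq Q$ has transcendence degree one over $F$. Let $C$ be its regular projective model. The domain of definition of the rational map $\pi:\Spec B\dashrightarrow C$ is open, nonempty and $\sigma$-stable, so it is all of $\Spec B$.

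Suppose that a maximal ideal $\m$ of $B$ contains $a$ and $a_n$, with $n\geq1$. Choose height one primes $\p,\p'\subseteq\m$ with $a\in\p$ and $a_n\in\p'$. As $b$ vanishes at $\p$ and $\sigma^n(b)$ vanishes at $\p'$, the points $\pi(\p)$ and $\pi(\p')$ are closed. So both equal $\pi(\m)$. But then $\sigma^n(b)\in E$ vanishes at $\p$, whereas it is a unit of $B_\p$. Hence $aB+a_nB=B$.
\end{proof}

\section{The case $D$ a polynomial algebra}

In this section $D=\K[z_1,\ldots,z_e]$, with field of fractions $Q$, and $\sigma$ is a $\K$-automorphism. Now $S$ is the set of eigenvectors of $\sigma$ in $D$. The principal $\sigma$-primes are generated by the products of finite orbits of irreducible polynomials, taken up to scalars. Every eigenvector is a product of such generators, up to a scalar. So $D$ is $\sigma$-factorial if and only if each nonzero $\sigma$-ideal contains an eigenvector.

\begin{lemma}\label{L:norm}
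An ideal $J$ of $D$ contains an eigenvector if and only if $J\otimes\Kb$ does.
\end{lemma}

\begin{proof}
An eigenvector $c\in J\otimes\Kb$ is defined over a finite extension $\K'$ of $\K$. Its norm from $D\otimes\K'$ to $D$ is an eigenvector, and it is a multiple of $c$. So it lies in $(J\otimes\K')\cap D=J$.
\end{proof}

\begin{proposition}\label{P:lf}
If $\sigma$ is locally finite, then $D$ is $\sigma$-factorial. The converse holds for $e=2$.
\end{proposition}

\begin{proof}
The first statement follows from Lemma~\ref{L:norm}. Let $e=2$, with $\sigma$ not locally finite. We show that, over $\Kb$, the automorphism $\sigma$ has a fixed point but no nonconstant eigenvector; both facts are familiar for complex H\'enon maps. The ideal of the fixed point then contracts to a nonzero $\sigma$-ideal of $D$ containing no eigenvector.

So let $\K=\Kb$. By van der Kulk's theorem~\cite{vdK}, the automorphism group of the plane is the amalgamated product of its affine and triangular subgroups. These consist of locally finite automorphisms, so $\sigma$ is conjugate to a cyclically reduced word. Using the Bruhat decomposition of the affine group, as in~\cite[\S2]{FM}, we may take $\sigma$ to be a composition of $m\geq1$ maps
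$$
(w,v)\mapsto(\beta v+\delta,\ \alpha w+p(v)),\qquad\alpha\beta\neq0,\quad\deg p\geq2.
$$
Apply these maps periodically, in both directions, and record the second coordinates. This produces $v_i\in D$, for $i\in\Z$, with $D=\K[v_0,v_1]$, $\sigma(v_i)=v_{i+m}$ and
\begin{equation}\label{E:henon}
v_{i+1}=p_i(v_i)+\lambda_iv_{i-1},\qquad \deg p_i\geq2,\quad\lambda_i\in\K^*,
\end{equation}
where $p_i$ and $\lambda_i$ depend only on $i$ modulo $m$.

Reading the indices modulo $m$ turns~\eqref{E:henon} into $m$ equations in $m$ unknowns. They have a solution in $\mathbb P^m$, and none at infinity, as their leading forms are powers of the distinct unknowns. This gives a fixed point.

A nonconstant eigenvector would define a $\sigma$-stable curve, whose finitely many places at infinity are permuted by $\sigma$. The pole orders of the $v_i$ at these places would then have a maximum $\mu>0$. At a place where $v_i$ has a pole of order $\mu$, the function $p_i(v_i)=v_{i+1}-\lambda_iv_{i-1}$ has a pole of order at least $2\mu$. This is a contradiction.
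\end{proof}

\begin{lemma}\label{L:pencil}
Assume that $\K$ is the fixed field of $\sigma$ in $Q$, and that $a\notin\K$ satisfies {\rm(b1)}. Then {\rm(b2)} holds if and only if $a=\Phi(p,q)$, for a binary form $\Phi$ and polynomials $p,q$ spanning a $\sigma$-stable subspace.
\end{lemma}

\begin{proof}
If $a=\Phi(p,q)$, then $b=a/\sigma(a)$ and $\sigma(b)$ both lie in $\K(p/q)$.

Conversely, (b2) implies that $E=\K(\sigma^i(b)\mid i\in\Z)$ has transcendence degree one. By the generalised L\"uroth theorem~\cite[\S1.2]{Sch}, such a subfield of $Q$ has the form $\K(p/q)$, and we take $p,q\in D$ coprime. As $\sigma$ acts on $p/q$ by a M\"obius transformation, $\K p+\K q$ is $\sigma$-stable.

Each element of $E^*$ is a scalar times a product of integer powers of the polynomials $\varphi(p,q)$, where $\varphi$ runs over the irreducible binary forms up to scalars. These polynomials are pairwise coprime. By (b1), an irreducible polynomial divides $a$ if and only if it occurs in $b$ but in no $\sigma^i(b)$ with $i\geq1$, and then it has the same multiplicity in $a$ as in $b$. This condition depends only on which $\varphi(p,q)$ it divides. So $a$ is a scalar times a product of polynomials $\varphi(p,q)$.
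\end{proof}

\begin{proposition}\label{P:polyUFD}
Let $A=D(\sigma,a)$ be a Noetherian UFR. Then $A$ is a Noetherian UFD if and only if every element of $Q$ with a finite $\sigma$-orbit is fixed. For locally finite $\sigma$, this holds if and only if the eigenvalues of $\sigma$ on $D\otimes\Kb$ generate a torsionfree group and, in case $\chr\K>0$, $\sigma$ is diagonalisable over $\Kb$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{P:UFD}. Suppose that all finite orbits in $Q$ are trivial. Then $\sigma$ is trivial or has infinite order. If $p$ is irreducible and $\sigma^n(p)\in\K p$, with $n\geq1$, then $\sigma(p)/p$ has a finite orbit. So $p\,\sigma^2(p)=\sigma(p)^2$, and $\sigma(p)\in\K p$. Thus every principal $\sigma$-prime is prime.

Conversely, suppose that every principal $\sigma$-prime is prime, and let $w\in Q\setminus\K$ have a finite orbit. The irreducible factors of $w$ are then eigenvectors, so $w$ is one. The same goes for $w+1$, which forces $\sigma(w)=w$.

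Now let $\sigma$ be locally finite. Fixed spaces commute with extension of scalars, so we may assume $\K=\Kb$. Each element of the group generated by the eigenvalues is the eigenvalue of some $w\in Q$. A root of unity other than $1$ in this group therefore gives a nontrivial finite orbit. If $\sigma$ is not diagonalisable, there are $v\neq0$ and $v'$ in $D$ with $\sigma(v)=\lambda v$ and $\sigma(v')=\lambda(v'+v)$. Then $\sigma(v'/v)=v'/v+1$, which gives a nontrivial finite orbit if $\chr\K>0$.

In the remaining cases, every eigenspace of $\sigma^n$ in $D$, for $n\geq1$, is an eigenspace of $\sigma$. If $\sigma^n$ fixes a fraction $p/q\neq0$ in lowest terms, then $p$ and $q$ lie in one such eigenspace. So $\sigma$ fixes $p/q$.
\end{proof}

\section{Proofs of Theorems A and D}

\begin{proof}[Proof of Theorem D]
By Theorem~B and Proposition~\ref{P:lf}, we may assume that $\sigma$ is locally finite, and it remains to compare the conditions (b) of Theorems~B and~D. Both hold if $a\in\K^*$. Otherwise we use Theorem~C. If $F\neq\K$, then $\K(h,t)$ has transcendence degree at most one over $F$, so (b2) is automatic. If $F=\K$, we apply Lemma~\ref{L:pencil}. The last assertion is Proposition~\ref{P:polyUFD}.
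\end{proof}

\begin{lemma}\label{L:t}
Let $\sigma$ be a locally finite automorphism of $D=\K[h,t]$. Then $D(\sigma,t)$ is a Noetherian UFR if and only if either $\sigma^n(t)\in\K t$ for some $n\geq1$, or $tD+\sigma^n(t)D$ contains an eigenvector for every $n\geq1$. This is so whenever $\sigma$ fixes a nonconstant rational function. Neither the UFR nor the UFD property of $D(\sigma,t)$ changes on extending scalars to $\Kb$.
\end{lemma}

\begin{proof}
As $t$ is irreducible, the first two statements are special cases of Theorems~B and~D. The last follows from the first, Lemma~\ref{L:norm} and Proposition~\ref{P:polyUFD}.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $L=D(\sigma,t)$, with $D=\K[h,t]$, $\sigma(h)=rh-\gamma$ and $\sigma(t)=st-f(h)$; see~\cite{CS}. This $\sigma$ is locally finite, with eigenvalues $r^is^j$ for $i,j\geq0$. Conformality is a linear condition on $f$, so by Lemma~\ref{L:t} we may assume $\K=\Kb$. Write
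$$
\sigma^n(t)=s^nt-P_n,\qquad P_n=\sum_{i=0}^{n-1}s^{n-1-i}\sigma^i(f)\in\K[h],
$$
so that $tD+\sigma^n(t)D=tD+P_nD$. If $f=sg-\sigma(g)$, with $g\in\K[h]$, then $z=t-g$ satisfies $\sigma(z)=sz$, and $P_n=s^ng-\sigma^n(g)$.

If $f=0$, or if $\sigma$ has finite order on $\K[h]$, then $L$ is a Noetherian UFR by Lemma~\ref{L:t}, and we are not in an exceptional case. Three cases remain. When $r\neq1$ we translate $h$ so that $\gamma=0$. The condition on the roots of $f$ then says that $f$ is not a monomial. The choice of $n$ in Cases 2 and 3 goes back to~\cite{J93,LL}.

\medskip
\textit{Case 1: $r$ is not a root of unity and $f$ is not conformal.} Then $s=r^j$ for some $j\geq0$, and $f=ch^j+sg-\sigma(g)$ with $c\neq0$. The function $w=(t-g)h^{-j}$ satisfies $\sigma(w)=w-c/s$. In characteristic $p>0$, the function $w^p-(c/s)^{p-1}w$ is fixed, so $L$ is a Noetherian UFR.

In characteristic $0$, $\sigma$ acts on $h^i\K[w]$ as $r^i$ times a nontrivial translation. So the eigenvectors in $D$ are just the monomials in $h$. In particular no $P_n$ vanishes, since otherwise $t$ would divide an eigenvector. Thus $L$ is a Noetherian UFR if and only if every $P_n$ is a monomial. As $P_1=f$, this means that $f$ is a monomial.

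\medskip
\textit{Case 2: $r$ is not a root of unity and $f\neq0$ is conformal.} If $r^is^j=1$ for some $(i,j)\neq(0,0)$, then $h^iz^j$ is fixed and $L$ is a Noetherian UFR. Otherwise $\langle r,s\rangle\cong\Z^2$, and the eigenvectors are the monomials in $h$ and $z$. The polynomials $f$, $g$ and $P_n$ involve the same powers of $h$. So $L$ is a Noetherian UFR if $f$ is a monomial.

If it is not, choose $n\geq1$ such that $r^n$ is not a ratio of nonzero roots of $g$, and let $\zeta\neq0$ be a root of $P_n=s^ng(h)-g(r^nh)$. Then $g(\zeta)\neq0$, so neither $h$ nor $z$ vanishes at $(h,t)=(\zeta,0)$. Hence $tD+P_nD$ contains no eigenvector, and $L$ is not a Noetherian UFR.

\medskip
\textit{Case 3: $\chr\K=0$, $r=1$, $\gamma\neq0$ and $f\neq0$.} The map $s-\sigma$ is onto $\K[h]$, so $f$ is conformal. If $s$ is a root of unity, a power of $z$ is fixed and $L$ is a Noetherian UFR. Otherwise the eigenvectors are the monomials in $z$, and $\deg P_n=\deg g=\deg f$. If $f$ is constant, each $P_n$ is a unit, so $L$ is a Noetherian UFR.

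If not, choose $n\geq1$ such that $n\gamma$ is not a difference of roots of $g$, and let $\zeta$ be a root of $P_n=s^ng(h)-g(h-n\gamma)$. Then $z$ does not vanish at $(\zeta,0)$, and $L$ is not a Noetherian UFR.

\medskip
For the statement on UFDs, by Proposition~\ref{P:polyUFD}, it remains to decide when $\sigma$ is diagonalisable. If it is, then it is so on $\K+\K h$, which means that $r\neq1$ or $\gamma=0$. Moreover, $\K[h]$ then has a stable complement $\K(t-g)$ in $\K[h]+\K t$, which makes $f$ conformal. Conversely, under these two conditions $D$ is generated by two eigenvectors, namely $z$ and a translate of $h$.
\end{proof}

For instance, Smith's algebras $L(f,1,1,1)$ are Noetherian UFRs over every field, and they are Noetherian UFDs exactly in characteristic $0$.

The down-up algebra $A(\alpha,\beta,\gamma)$ has generators $d,u$ and relations $d^2u=\alpha dud+\beta ud^2+\gamma d$ and $du^2=\alpha udu+\beta u^2d+\gamma u$. The next result covers it even when the roots $r,s$ of $X^2-\alpha X-\beta$ lie outside $\K$.

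\begin{corollary}
Let $\K$ be any field and $\beta\neq0$. Then $A(\alpha,\beta,\gamma)$ fails to be a Noetherian UFR precisely when $\gamma\neq0$ and one of the following holds:
\begin{enumerate}
\item $\langle r,s\rangle\cong\Z^2$;
\item $\chr\K=0$, $\beta$ is not a root of unity, and $\alpha+\beta=1$ or $\alpha^2+4\beta=0$.
\end{enumerate}
It is a Noetherian UFD if and only if it is a Noetherian UFR, $\langle r,s\rangle$ is torsionfree and, in case $\chr\K>0$, $\alpha^2+4\beta\neq0$ and either $\gamma=0$ or $\alpha+\beta\neq1$.
\end{corollary}

\begin{proof}
By~\cite{KMP}, $A(\alpha,\beta,\gamma)=\K[ud,du](\sigma,ud)$, where $\sigma(ud)=du$ and $\sigma(du)=\alpha du+\beta ud+\gamma$. Lemma~\ref{L:t} lets us extend scalars to $\Kb$. Setting $h=sud-du$ then identifies the algebra with $L(h,r,s,\gamma)$. If $r\neq1$, or if $\gamma=0$, the polynomial $h$ is conformal exactly when $r\neq s$ and either $\gamma=0$ or $s\neq1$. Now apply Theorem~A, using $\beta=-rs$, $\alpha^2+4\beta=(r-s)^2$ and $1-\alpha-\beta=(1-r)(1-s)$.
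\end{proof}

Finally, Theorem~A also settles the question over coefficient rings such as $\Z$ or $\K[q^{\pm1}]$.

\begin{corollary}
Let $R$ be a commutative Noetherian domain with field of fractions $\K$. Let $r,s\in R^*$, $\gamma\in R$ and $f\in R[h]$, and let $L_R$ be the $R$-algebra with the defining relations of $L=L(f,r,s,\gamma)$. Then $L_R$ is a Noetherian UFR (resp.\ UFD) if and only if $R$ is a UFD and $L$ is a Noetherian UFR (resp.\ UFD).
\end{corollary}

\begin{proof}
The ring $L_R$ is an iterated skew polynomial ring over $R$, and $L_R/\p L_R$ is a domain for each prime $\p$ of $R$. Suppose that $L_R$ is a Noetherian UFR (resp.\ UFD). Then so is its central localisation $L$. If $\p$ has height one and $0\neq c\in\p$, then $\p L_R$ is minimal over $c$, so it is generated by a normal element. This element divides $c$, so it lies in $R$, and $\p$ is principal.

Conversely, let $P\neq0$ be a prime of $L_R$. If $P\cap R\neq0$, then $P$ contains a prime element of $R$, which generates a completely prime ideal of $L_R$. Otherwise $PL$ contains a prime element $w$ of $L$. Scale $w$ so that it lies in $L_R$ and is divisible by no prime of $R$. Then $wL_R=wL\cap L_R=L_Rw$ is a prime ideal contained in $P$, and it is completely prime if $wL$ is.
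\end{proof}

\end{document}
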